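\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\INT}{\textnormal{INT}}
\newcommand{\INTColl}{\textnormal{INTColl}}
\newcommand{\Coll}{\textnormal{Coll}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}

\title{Truth, collection, and dead ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wcisło proved that compositional truth with full collection is conservative over Peano Arithmetic by end-extending countable models of internal induction or collection. He asked whether countability is needed. We show that in every uncountable cardinality there is a model of compositional truth, internal induction and full collection with no proper end-extension. On the other hand, if a model of arithmetic of any size has a countable nonstandard initial segment and carries some truth predicate, then it carries one which satisfies both principles and admits elementary end-extensions. In the constructible universe, the end-extension theorem holds for $\kappa$-like models, with $\kappa$ regular and uncountable, exactly when $\kappa$ is weakly compact.
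\end{abstract}

\section{Introduction}

The theory $\CT^-$ adds to Peano Arithmetic ($\PA$) a predicate $T$ which obeys Tarski's clauses, with no induction for formulae containing $T$. By \cite{kkl}, it is conservative over $\PA$. Much recent work asks which further principles preserve conservativity, and which facts about models of $\PA$ survive the addition of $T$.

The two problems meet in Kaye's question whether the full collection scheme, $\Coll$, can be added conservatively. After a partial result in \cite{local}, Wcisło \cite{wcislo} answered it positively by showing that every countable model of $\PA$ has an $\omega_1$-like elementary extension which expands to a model of $\CT^-$. A counterpart for set theory appears in \cite{enayat26}. The core of \cite{wcislo} is an analogue of the MacDowell--Specker Theorem: a \emph{countable} model of $\CT^-$ with internal induction ($\INT$) or internal collection ($\INTColl$) has a proper end-extension satisfying the same theory. Some such principle is needed by an example of Smith \cite{smith}, in which internal collection fails.

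The MacDowell--Specker Theorem itself has no cardinality restriction. The first question left open in \cite{wcislo} is whether the restriction can be dropped for truth as well. For the earlier history of the problem, see \cite[Section 6]{kw}.

In this article, we answer both versions of that question in the negative. Call a model of $\CT^-$ a \df{dead end} if it has no proper end-extension satisfying $\CT^-$; the word is borrowed from \cite{enayat24}. We construct dead ends satisfying $\INT$ and $\Coll$ in every uncountable cardinality, over every completion of $\PA$. We also show that the defect lies in the choice of the truth predicate. For a class of models which includes all the $\omega_1$-like ones, we determine exactly which models expand to $\CT^-+\INT+\Coll$, and we find an expansion with \emph{elementary} end-extensions. This strengthens the existence theorem of \cite{wcislo} to a characterisation and reproves the conservativity of collection. Finally, we relate $\kappa$-like dead ends to weak compactness.

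Two earlier ideas are essential. One is Mills's use of eventually different generic functions to refute the MacDowell--Specker Theorem for uncountable languages \cite{mills}. The other is the copying method, due to Pakhomov and developed in \cite{wcislo}, which obtains truth from a homomorphism into formulae of restricted depth. That method runs through a countable list of formulae. The new step is to make the homomorphism depend only on a bounded amount of information about each formula, so that the size of the model no longer matters. Our proofs do not use the theorems of \cite{wcislo}.

\section{Preliminaries}

\subsection{Truth theories}

We take $\neg,\wedge,\exists$ as primitive; further connectives would only add similar clauses. We write $\num x$ for the numeral of $x$ and $s^\circ$ for the value of a closed term $s$.

\begin{definition}
$\CT^-$ extends $\PA$ by axioms stating that $T$ holds only of arithmetical sentences and that:
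\begin{enumerate}
\item $T(s=t)\equiv s^\circ=t^\circ$ for closed terms $s,t$;
\item $T\neg\phi\equiv\neg T\phi$ and $T(\phi\wedge\psi)\equiv T\phi\wedge T\psi$;
\item $T\exists v\,\phi(v)\equiv\exists x\,T\phi(\num x)$;
\item $T\phi(\bar s)\equiv T\phi(\bar t)$ for sequences of closed terms with the same values.
\end{enumerate}
$\INT$ states that for every $\phi(v)$, induction holds for $T\phi(\num x)$. $\Coll$ is the scheme
\[
\forall x<a\,\exists y\,\theta(x,y)\rightarrow\exists b\,\forall x<a\,\exists y<b\,\theta(x,y)
\]
for all formulae $\theta$ with $T$ and parameters. $\INTColl$ is its special case for $T\phi(\num x,\num y)$.
\end{definition}

Sentences are \df{similar}, $\phi\sim\psi$, if they coincide up to renaming bound variables once each maximal closed term is replaced by the numeral of its value. All the truth predicates we construct are invariant under $\sim$. This gives axiom 4, and also the syntactic regularity assumed in \cite{wcislo}.

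In an end-extension $(M,T)\subset_e(N,T')$ we require $T'\cap M=T$. Syntactic operations, being primitive recursive, agree in $M$ and $N$.

\subsection{Models of $\PA$}

Our references are \cite{kaye,ks}. An expansion of a model of $\PA$ is \df{inductive} if it satisfies induction in its whole language. Definability allows parameters. The \df{size} of a coded set is its internal cardinality. A model has a \df{countable nonstandard initial segment} if $[0,a]$ is countable for some nonstandard $a$. It is \df{$\kappa$-like} if it has cardinality $\kappa$ and all its proper initial segments are smaller. For regular $\kappa$, every expansion of a $\kappa$-like model satisfies collection.

An elementary extension of $\fM$ is \df{conservative} if each of its definable sets meets $M$ in a set definable in $\fM$. By the MacDowell--Specker--Gaifman Theorem \cite[Theorem 2.2.8]{ks}, every inductive structure in a countable language has a proper conservative elementary end-extension of the same cardinality.

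A \df{partial inductive satisfaction class} on $M$ is a relation $S$ such that $(M,S)$ is inductive and $S$ obeys Tarski's conditions for satisfaction at all formulae with codes below some nonstandard $b$. Every countable recursively saturated model has one \cite[Chapter 15]{kaye}. So does every nonstandard model which expands to $\CT^-$ (\cite[Theorem 4.1]{weak}, \cite[Section 5]{kw}).

\begin{lemma}\label{recursion}
Let $S$ be a partial inductive satisfaction class on $M$. There is a nonstandard $e\in M$ for which the following holds in $(M,S)$ and in all its elementary extensions. For each arithmetical formula $\theta(x,n,Y)$, with number parameters and a set variable $Y$, there is a definable sequence of sets $(Y_n)_{n\le e+1}$ such that
\[
Y_0=\emptyset,\qquad Y_{n+1}=\{x\mid\theta(x,n,Y_n)\}.
\]
\end{lemma}
\begin{proof}
Leave the parameters as free variables. Let $\theta_0$ be $x\ne x$, and obtain $\theta_{n+1}$ by substituting $\num n$ for $n$ and $\theta_n$ for $Y$ in $\theta$, avoiding clashes of variables. This is primitive recursive in $\theta$ and $n$. By overspill, there is a nonstandard $e$ such that $\theta_n<b$ whenever $\theta,n\le e+1$. Let $Y_n$ be the set defined by $\theta_n$ according to $S$. The usual substitution properties of $S$ hold by induction, so Tarski's conditions give the equations.
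\end{proof}

We call such an $e$ \df{small} for $S$.

\subsection{Trees and evaluations}

Let $\pr{x,y}$ be the Cantor code of $(x,y)$ plus one. Thus every nonzero number is uniquely of the form $\pr{x,y}$, and $\pr{x,y}>x,y$. We regard numbers as binary trees, with $\hgt(0)=0$ and $\hgt\pr{x,y}=1+\max(\hgt x,\hgt y)$. The children of $x=\pr{y,z}$ are $x_0=y$ and $x_1=z$, and both children of $0$ are $0$. Iterating, we get the subtree $x_\pi$ at any binary string $\pi$.

The \df{shape} of a formula is defined by
\[
\sh(s=t)=0,\quad \sh(\neg\phi)=\sh(\exists v\phi)=\pr{\sh\phi,0},\quad
\sh(\phi\wedge\psi)=\pr{\sh\phi,\sh\psi}.
\]
It is unchanged by substituting terms or renaming variables. Numbers which are not formulae get shape $0$.

\begin{definition}
An \df{$e$-pruning} of $M$ is a function $h:M\to M$, not assumed definable, such that
\[
h(0)=0,\qquad h\pr{x,y}=\pr{h(x),h(y)},\qquad \hgt h(x)\le e.
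\]
\end{definition}

\begin{definition}
An \df{oracle} is a $\sim$-invariant set $A$ of sentences whose atomic members are exactly the true atomic sentences. An \df{$e$-evaluation} over $A$ is a relation $V(\tau,\phi)$ between trees of height at most $e$ and sentences, $\sim$-invariant in $\phi$, such that:
\begin{align*}
V(\tau,\phi)&\equiv\phi\in A\quad\text{if $\tau=0$ or $\phi$ is atomic},\\
V(\pr{\sigma,\tau},\neg\phi)&\equiv\neg V(\sigma,\phi),\\
V(\pr{\sigma,\tau},\phi\wedge\psi)&\equiv V(\sigma,\phi)\wedge V(\tau,\psi),\\
V(\pr{\sigma,\tau},\exists v\phi)&\equiv\exists x\,V(\sigma,\phi(\num x)).
\end{align*}
\end{definition}

Suppose that $A$ is definable in an inductive structure. Induction on height shows that at most one definable relation satisfies the four clauses. It also shows that such a relation is $\sim$-invariant, because similar sentences have similar immediate subsentences and instances.

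For existence it suffices to have a definable solution to the following \df{recursion for $A$}: $Y_0=\emptyset$, and $Y_{n+1}$ consists of the pairs $(\tau,\phi)$ with $\hgt\tau\le n$ which satisfy the right side of the relevant clause with $Y_n$ for $V$. Indeed, by induction $Y_{n+1}$ agrees with $Y_n$ at heights below $n$, so $Y_{e+1}$ is an evaluation.

\begin{lemma}\label{truth}
Let $h$ be an $e$-pruning and $V$ an $e$-evaluation on $M$. Then
\[
T=\{\phi\mid V(h(\sh\phi),\phi)\}
\]
is $\sim$-invariant and $(M,T)\models\CT^-$. If $(M,V)$ is inductive, then $\INT$ holds.
\end{lemma}
\begin{proof}
We have $h(\sh(\phi\wedge\psi))=\pr{h(\sh\phi),h(\sh\psi)}$, and likewise for $\neg$ and $\exists$. So the clauses for $V$ become the axioms for $T$. Similar sentences have equal shapes, which gives invariance. All instances $\phi(\num x)$ have the same shape, so $\{x\mid T\phi(\num x)\}$ is definable in $(M,V)$ from the parameter $h(\sh\phi)$.
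\end{proof}

\section{The limits of end-extension}

Here we state the results and isolate the obstruction behind them. The constructions are left to the following sections. Say that $T$ \df{represents} a function $f$ if for some formula $\lambda(x,y)$ of the model, $T\lambda(\num x,\num y)$ holds exactly when $f(x)=y$.

\begin{proposition}\label{obstruction}
Let $(N,T)\models\CT^-$ and $e\in N$. Suppose that $T$ represents a family of functions $f_\alpha:N\to[0,e)$, any two of which differ at all sufficiently large arguments. If the family has greater cardinality than $[0,e)$, then $(N,T)$ is a dead end.
\end{proposition}
\begin{proof}
Let $\lambda_\alpha(x,y)$ represent $f_\alpha$. The predicate $T$ contains $\forall x\,\exists y<\num e\ \lambda_\alpha$. For $\alpha\ne\beta$, it also contains $\forall x>\num m\ \forall y\,\neg(\lambda_\alpha\wedge\lambda_\beta)$ for some $m\in N$. These sentences remain true in an end-extension $(N',T')\models\CT^-$. If $c\in N'\setminus N$, choose $y_\alpha<e$ with $T'\lambda_\alpha(\num c,\num{y_\alpha})$. The $y_\alpha$ are distinct and lie in $N$, which is impossible.
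\end{proof}

Our main theorem says that this can happen even under full collection.

\begin{theorem}\label{main}
Let $M\models\PA$ be countable and recursively saturated, and let $\kappa$ be an uncountable cardinal.
\begin{enumerate}
\item There is an elementary end-extension of $M$ of cardinality $\kappa$ which expands to a dead end satisfying $\CT^-+\INT+\Coll$. For $\kappa=\aleph_1$, it can be chosen $\omega_1$-like.
\item There is an elementary end-extension of $M$ of cardinality $\kappa$ and countable cofinality which expands to a dead end satisfying $\CT^-+\INT$.
\end{enumerate}
\end{theorem}

Every completion of $\PA$ has such a model $M$. Hence the end-extension theorems of \cite{wcislo}, for $\INT$ and for $\INTColl$, hold in no uncountable cardinality, whatever arithmetical theory we fix. The positive counterpart is as follows.

\begin{theorem}\label{expansion}
Let $M\models\PA$ have a countable nonstandard initial segment or be $\aleph_1$-saturated. The following are equivalent.
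\begin{enumerate}
\item $M$ has a partial inductive satisfaction class.
\item $M$ expands to a model of $\CT^-$.
\item $M$ expands to a model $(M,T)$ of $\CT^-+\INT+\Coll$ which has arbitrarily large elementary end-extensions in the language with $T$.
\end{enumerate}
\end{theorem}

Applied to countable recursively saturated models, this gives the conservativity of $\CT^-+\INT+\Coll$. It also applies to all the models in Theorem \ref{main}. Each of them therefore carries a second truth predicate with arbitrarily large elementary end-extensions.

\begin{theorem}\label{compact}
Let $\kappa$ be regular and uncountable.
\begin{enumerate}
\item If $\kappa$ is weakly compact, every $\kappa$-like model of $\CT^-$ has a proper elementary end-extension.
\item If $\kappa$ is not weakly compact in $L$, there is a $\kappa$-like dead end satisfying $\CT^-+\Coll$. If $\kappa$ is a successor cardinal in $L$, it can be chosen to satisfy $\INT$ as well.
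\end{enumerate}
In particular, if $V=L$, then $\kappa$-like dead ends exist if and only if $\kappa$ is not weakly compact.
\end{theorem}

\section{Truth from an initial segment}

\subsection{Pruning Lemma}

This lemma takes the place of the Copying Lemma of \cite{wcislo}. We colour the trees and identify those whose colours agree far enough from the root. The pruning is then built on the quotient.

\begin{lemma}[Pruning Lemma]\label{pruning}
Let $M\models\PA$ have a countable nonstandard initial segment or be $\aleph_1$-saturated, and let $e\in M$ be nonstandard. There are a definable function $w$ with bounded range and a function $H$ on that range such that $H\circ w$ is an $e$-pruning of $M$ and of every elementary end-extension of $M$.
\end{lemma}
\begin{proof}
Fix a nonstandard $k$. If $[0,a]$ is countable and $a$ is nonstandard, use overspill to choose $k$ so that all sequences of length at most $2^k$ with entries at most $2^{k+1}$ have codes below $a$.

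Define $\chi$ by recursion in $M$. Put $\chi(0)=0$, and for $x\ne0$ let $\chi(x)$ be the least positive number different from all $\chi(x_\pi)$ with $1\le|\pi|\le k$. Then $\chi(x)<2^{k+1}$. Let $w(x)$ code the sequence $(\chi(x_\pi))_{|\pi|<k}$. Let $\Delta(x,y)$ be the greatest $d\le k$ such that $\chi(x_\pi)=\chi(y_\pi)$ whenever $|\pi|<d$.

For a cut $I<k$, closed under successor and specified below, put
\[
x\approx y\quad\text{iff}\quad\Delta(x,y)\notin I.
\]
This is an equivalence relation, and the class of $x$ depends only on $w(x)$. The class of $0$ is $\{0\}$. Since $\Delta(x_i,y_i)\ge\Delta(x,y)-1$, every class $q$ has well-defined children $q_0,q_1$. If $x\ne0$ and $\pi$ is standard and nonempty, then $\chi(x)\ne\chi(x_\pi)$. So there are no finite cycles among the nonzero classes.

A partial function $g$ from classes to $M$ is \df{correct} at $\{0\}$ if its value there is $0$, and at any other class $q$ if $g(q)=\pr{g(q_0),g(q_1)}$. A \df{partial solution} is a function correct throughout its domain. We write $g(x)$ for the value at the class of $x$, and we seek a total solution with values of height at most $e$.

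\paragraph*{Claim.} Let $g$ be a partial solution and $Q$ a finite set of classes. Then $g$ extends to a total function which is correct on $Q$. Each new value has height at most $|Q|$, or at most $|Q|$ plus the height of a value of $g$.

\medskip
Indeed, assign $0$ to $\{0\}$ and to all classes outside $Q\cup\operatorname{dom}g$. The rest of $Q$ is finite and acyclic, so it can be filled in by recursion.

\paragraph*{Case I: $M$ is $\aleph_1$-saturated.}
Take $I=\omega$. Let $K$ consist of the trees $\tau$ with $n\cdot\hgt\tau\le e$ for all standard $n$. By Zorn's Lemma, take a maximal partial solution with values in $K$. If it omits a class, consider the countably many classes reachable from that class in finitely many steps. Extending the solution to them, with values in $K$, means satisfying countably many formulae with countably many parameters. These are finitely satisfiable by the Claim, so saturation contradicts maximality.

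\paragraph*{Case II: $[0,a]$ is countable.}
There are now countably many classes, and countably many coded sequences $(d_i)_{i<k}$ with entries at most $k$. We first choose $I$ so that for each such sequence there is $r\in M$ with
\begin{equation}\label{separate}
d_i\notin I\quad\text{iff}\quad d_i>r\qquad(i\in\omega).
\end{equation}
Enumerate the sequences and choose intervals $[l_n,r_n]$ of nonstandard length, starting with $[0,k]$. Let $[l_{n+1},r_{n+1}]\subset(l_n,r_n)$ avoid the first $\lfloor\sqrt{r_n-l_n}\rfloor$ entries of the $n$-th sequence. This is possible by the pigeonhole principle in $M$. Put $I=\{x\mid x<l_n\text{ for some }n\}$. Then $r=r_{n+1}$ works for the $n$-th sequence.

Let $y^0,y^1,\dots$ meet every class. Put $z^0=0$ and $z^{n+1}=\pr{z^n,y^n}$. Let $C_n$ be the set of classes of the $z^n_\pi$ with $\pi$ standard. These sets increase and cover all classes. We construct increasing partial solutions $g_n$ on $C_n$ with values of height at most
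\[
e_n=\sum_{i<n}\lfloor e/2^{i+1}\rfloor\le e.
\]
Start with $g_0(0)=0$. Given $g_n$, put $\tau=g_n(z^n)$, so that $g_n(z^n_\pi)=\tau_\pi$ for standard $\pi$. Write $z=z^{n+1}$. By \eqref{separate}, there is $r$ such that for standard $\pi,\pi'$ we have $z_\pi\approx z_{\pi'}$ iff $\Delta(z_\pi,z_{\pi'})>r$.

Consider the following arithmetical statement about $j$: there is $\sigma$ with $\sigma_0=\tau$ and $\hgt\sigma\le e_{n+1}$ such that, whenever $|\pi|,|\pi'|\le j$,
\[
\sigma_\pi=0\ \equiv\ z_\pi=0,\qquad
\Delta(z_\pi,z_{\pi'})>r\ \rightarrow\ \sigma_\pi=\sigma_{\pi'}.
\]
For standard $j$, apply the Claim to $g_n$ and the classes of the $z_\pi$ with $|\pi|\le j$. The value at $z$ is a suitable $\sigma$, since $e_{n+1}-e_n$ is nonstandard. By overspill, some $\sigma$ works for a nonstandard $j$. Put $g_{n+1}(z_\pi)=\sigma_\pi$ for standard $\pi$. The second displayed condition makes this well defined, and the first makes it correct. It extends $g_n$ because $\sigma_0=\tau$. The union of the $g_n$ is a total solution.

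\medskip
In both cases we have an $e$-pruning of the form $H\circ w$. Let $M\prec_e N$. Any triple $(w(x),w(y),w\pr{x,y})$ computed in $N$ lies in $M$. By elementarity it also arises from some $x,y\in M$. So $H\circ w$ is an $e$-pruning of $N$.
\end{proof}

\subsection{Bounded Data Lemma}

\begin{lemma}[Bounded Data Lemma]\label{bounded}
Let $\fM$ be inductive, let $t$ be a definable function with bounded range, and let $Z\subseteq M$ be arbitrary. Then $(\fM,t^{-1}[Z])$ satisfies collection. If $\fM\prec_e\fN$, then $(\fM,t^{-1}[Z])\prec(\fN,t^{-1}[Z])$, where $t$ is interpreted in the respective structure.
\end{lemma}
\begin{proof}
For each formula $\theta(\bar x)$ of the expanded language we find an $\fM$-definable function $t_\theta$ with bounded range and a set $Z_\theta\subseteq M$ such that
\[
\theta(\bar x)\quad\text{iff}\quad t_\theta(\bar x)\in Z_\theta,
\]
both in $\fM$ and in all its elementary end-extensions. For atomic formulae, use $t$ or a characteristic function. For negation take the complement, and for conjunction pair the two functions. If $t_\theta(\bar x,y)<m$ always holds, let $t_{\exists y\theta}(\bar x)<2^m$ code the set of values $t_\theta(\bar x,y)$ as $y$ varies. Let $Z_{\exists y\theta}$ consist of the codes of sets which meet $Z_\theta$. This completes the induction and proves elementarity.

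Now fix $a$ and $\theta(x,y)$ with parameters. The least $y$ with $t_\theta(x,y)=i$, if there is one, is an $\fM$-definable function of $x<a$ and $i<m$. So it has a bound $b$. If $x<a$ and $\theta(x,y)$ has a witness $y$, it has one below $b$.
\end{proof}

\subsection{The proof of the expansion theorem}

\begin{proof}[Proof of Theorem \ref{expansion}]
Clause 3 implies clause 2, and clause 2 implies clause 1 by \cite{weak,kw}. Assume clause 1, and let $e$ be small for $S$. By Lemma \ref{recursion}, there is an $e$-evaluation $V$, definable in $(M,S)$, over the set of true atomic sentences. Take $h=H\circ w$ from Lemma \ref{pruning}. Lemma \ref{truth} gives $(M,T)\models\CT^-+\INT$.

Membership of $\phi$ in $T$ depends only on the pair
\[
t(\phi)=\big(w(\sh\phi),\ \{\tau\mid V(\tau,\phi)\}\big).
\]
The function $t$ is definable in $(M,S)$ and has bounded range. By Lemma \ref{bounded}, $\Coll$ holds, and every elementary end-extension of $(M,S)$ yields one of $(M,T)$. Iterating the MacDowell--Specker--Gaifman Theorem gives arbitrarily large ones.
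\end{proof}

\section{Dead ends}

The proof of Theorem \ref{main} has three parts. We construct the functions needed in Proposition \ref{obstruction}, represent them by a truth predicate, and enlarge the model while keeping $[0,e)$ countable.

\subsection{Generic Lemma}

Fix $(M,S)$ and a number $e$ small for $S$. For a nonempty coded set $D$, a sequence $G:M\to D$ is \df{generic} if its restrictions to all intervals $[0,m)$ are coded and every dense set of coded strings over $D$ which is definable in $(M,S)$ contains one of them.

Genericity survives deleting an initial segment $[0,m)$. It also survives applying a coded surjection $D\to D'$ letter by letter. In both cases, dense sets pull back to dense sets.

For a finite set $F$ of indices, let $D_F$ be the coded set of injections $F\to[0,e)$. Since $e$ is nonstandard, restriction maps $D_{F'}$ onto $D_F$ whenever $F\subseteq F'$.

\begin{definition}
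A \df{Mills family} is a family of functions $f_\alpha:M\to[0,e)$ whose restrictions to all intervals $[0,m)$ are coded and which satisfies the following. For every finite set $F$ of indices there is a \df{threshold} $m$ such that $x\mapsto(f_\alpha(m+x))_{\alpha\in F}$ is a generic sequence over $D_F$.
\end{definition}

Its members are pairwise eventually different. Once the thresholds are named, being a Mills family is expressed by first-order sentences. So the property passes to elementary extensions of $(M,S,f_\alpha)_\alpha$. The next lemma adapts the method of \cite{mills}, keeping track of evaluations.

\begin{lemma}[Generic Lemma]\label{generic}
Let $(f_\alpha)_\alpha$ be a Mills family.
\begin{enumerate}
\item $(M,S,f_\alpha)_\alpha$ is inductive. Every oracle definable in $(M,f_\alpha)_\alpha$ has an $e$-evaluation definable in $(M,S,f_\alpha)_\alpha$.
\item If $M$ and the family are countable, the family can be enlarged by one function.
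\end{enumerate}
\end{lemma}
\begin{proof}
1. Finitely many $f_\alpha$ are interdefinable with one generic sequence $G$, so it suffices to treat $(M,S,G)$. We use arithmetical forcing with strings. A \emph{name} is a set $\dot Y$ of pairs $(p,x)$ definable in $(M,S)$. It denotes the set of $x$ such that $(p,x)\in\dot Y$ for some $p\subset G$. The graph of $G$ has an arithmetical name.

Let $p\Vdash x\in\dot Y$ mean that $(q,x)\in\dot Y$ for some $q\subseteq p$. Atomic formulae of $(M,S)$ are forced when they are true. Forcing commutes with $\wedge$ and $\exists$, and $p\Vdash\neg\theta$ means that no extension of $p$ forces $\theta$. For each standard $\theta$ this relation is definable. It is arithmetical in the names if $S$ does not occur in $\theta$. The usual induction on $\theta$ shows that $\theta$ is true iff some $p\subset G$ forces it.

Fix $\theta(x)$. By the least number principle in $(M,S)$, there are densely many $p$ such that either no extension of $p$ forces any $\theta(m)$, or $p$ forces some $\theta(m)$ and no extension forces $\theta(m')$ with $m'<m$. Since $G$ meets this set, $(M,S,G)$ is inductive.

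The recursion for an oracle definable in $(M,G)$ is given by a formula $\theta(x,n,Y,G)$ without $S$. Lemma \ref{recursion} supplies a definable sequence of names with
\[
\dot Y_0=\emptyset,\qquad\dot Y_{n+1}=\{(p,x)\mid p\Vdash\theta(x,n,\dot Y_n,\dot G)\}.
\]
The sets they denote form a sequence definable in $(M,S,G)$. Applying the equivalence of truth and forcing to $\theta$ and $\dot Y_n$, for each $n\le e$ separately, shows that this sequence solves the recursion.

2. Write the index set as the union of finite sets $\emptyset=F_0\subseteq F_1\subseteq\dots$. Let $*$ be a new index and put $F_n^*=F_n\cup\{*\}$. We choose a cofinal sequence $0=m_0<m_1<\dots$, with $m_n$ a threshold for $F_n$. At step $n$ we define $f_*$ on $[m_n,m_{n+1})$ as a coded string which avoids, pointwise, all $f_\alpha$ with $\alpha\in F_n$.

By bookkeeping, step $n$ treats a pair $(k,E)$, where $k\le n$ and $E$ is a definable dense set of strings over $D_{F_k^*}$, and every pair is treated at some step. Let $u$ be the string formed on $[m_k,m_n)$ by the functions with indices in $F_k^*$. Let $E'$ consist of the strings over $D_{F_n^*}$ whose restriction to the coordinates $F_k^*$, appended to $u$, belongs to $E$.

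The restriction maps are onto, so $E'$ is dense, and so is its projection to strings over $D_{F_n}$. This projection therefore contains an initial segment of $x\mapsto(f_\alpha(m_n+x))_{\alpha\in F_n}$. Continue $f_*$ by the $*$-coordinate of a preimage in $E'$. Then continue by the least permitted values up to a threshold $m_{n+1}$ for $F_{n+1}$ which exceeds $m_n$ and the $n$-th element in a fixed enumeration of $M$.

In the end, $m_k$ is a threshold for $F_k^*$, and hence for all its subsets.
\end{proof}

\subsection{Coding Lemma}

Given $e$, call a set \df{thin} if each coded set of size at most $2^{e+1}$ contains only finitely many of its elements. Thinness will ensure that any single formula consults only finitely many of our functions.

\begin{lemma}[Coding Lemma]\label{coding}
Let $e$ be small for a partial inductive satisfaction class $S$ on $N$. Suppose that $N$ has an $e$-pruning $h$, a Mills family $(f_\alpha)_{\alpha<\omega_1}$, and a thin set of distinct elements $b_\alpha$, $\alpha<\omega_1$. Then there is a $\sim$-invariant $T$ such that $(N,T)\models\CT^-+\INT$ and $T$ represents every $f_\alpha$.
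\end{lemma}
\begin{proof}
Put $n_\alpha=(e+1)(b_\alpha+1)$. The intervals $[n_\alpha-e,n_\alpha]$ are distinct blocks in the partition of the positive numbers into intervals of size $e+1$. Write $\neg^n$ for $n$ negation signs. For finite $F\subset\omega_1$, let $A_F$ consist of the true atomic sentences together with all sentences
\[
\neg^{n_\alpha-j}(s=t)\qquad(\alpha\in F,\ j\le e)
\]
for which the equivalence ``$f_\alpha(s^\circ)=t^\circ$ iff $j$ is even'' holds. This is an oracle. Let $V_F$ be its definable evaluation, given by Lemma \ref{generic}.

For a tree $x$, let $F(x)$ be the set of $\alpha$ such that $\hgt x_\pi\in[n_\alpha-e,n_\alpha]$ for some $|\pi|\le e$. There are fewer than $2^{e+1}$ such strings, so $F(x)$ is finite by thinness. If $F\supseteq F(x)$, then $A_F$ and $A_{F(x)}$ agree on sentences of shape $x_\pi$ with $|\pi|\le e$. By internal induction on $j\le e$, the relations $V_F$ and $V_{F(x)}$ agree at $(\tau,\phi)$ whenever $\hgt\tau\le j$ and $\sh\phi=x_\pi$ for some $|\pi|\le e-j$. In particular, they agree on all sentences of shape $x$. We can therefore define
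\begin{equation}\label{limit}
\phi\in T\quad\text{iff}\quad V_F(h(\sh\phi),\phi)\text{ for all sufficiently large finite }F.
\end{equation}
Each instance of a compositional axiom, of $\sim$-invariance, or of $\INT$ involves at most three shapes. On these shapes $T$ agrees with the predicate obtained from a single $V_F$. So Lemma \ref{truth} gives all these properties.

Finally, let $\alpha\in F$. Whenever $\hgt\tau+j\le e$, we have
\begin{equation}\label{parity}
V_F\big(\tau,\neg^{n_\alpha-j}(s=t)\big)\quad\text{iff}\quad\neg^{n_\alpha-j}(s=t)\in A_F.
\end{equation}
This follows by internal induction on $\hgt\tau$, since removing a negation changes the parity of $j$. Taking $j=0$, we see that $\neg^{n_\alpha}(x=y)$ represents $f_\alpha$.
\end{proof}

\subsection{Inflation Lemma}

We now use the classical technique of iterating an ultrafilter on a strong cut; see \cite{gaifman,kp}.

\begin{lemma}[Inflation Lemma]\label{inflation}
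Let $(N,S)$ be a conservative elementary end-extension of $(M,S)$, let $\fN$ be an inductive expansion of $(N,S)$, and let $c\in N\setminus M$. For each linear order $J$ there is $\fN(J)\succ\fN$ with distinct elements $u_j<c$, $j\in J$, such that:
\begin{enumerate}
\item the type over $\fN$ of $(u_{j_1},\dots,u_{j_n})$, for $j_1<\dots<j_n$, depends only on $n$, and not on $J$;
\item every element is $t(u_{j_1},\dots,u_{j_n})$ for a function $t$ on $[0,c)^n$ coded in $N$;
\item $N$ is cofinal in $N(J)$, and $M$ is an initial segment of $N(J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An $\fN$-definable relation is coded below $c$, so its trace $R$ on $M$ is definable in $(M,S)$. Let $R^N$ be the relation given by the latter definition in $(N,S)$. For $\bar y\in M$, write $\mathsf Ux\,R(\bar y,x)$ to mean $R^N(\bar y,c)$. By conservativity this is again definable in $(M,S)$, so the quantifier $\mathsf U$ can be iterated. It commutes with Boolean connectives, can be dropped when vacuous, and implies existence in $M$.

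Consider the sentences $\theta(u_{j_1},\dots,u_{j_n})$, with parameters in $N$ and $j_1<\dots<j_n$, such that $\mathsf Ux_1\dots\mathsf Ux_n\,\theta(\bar x)$ holds for the trace of $\theta$. They form a complete theory which contains the elementary diagram of $\fN$ and is finitely satisfiable in $\fN$ by elements of $M$. The theory says that the $u_j$ increase and lie below $c$. In a model of it, let $\fN(J)$ be the Skolem hull of $N$ and the $u_j$. Clauses 1 and 2 follow, and so does cofinality, since coded functions are bounded.

Suppose that $t(\bar u)\le m\in M$. We may assume that all values of $t$ are at most $m$. Its trace on $M^n$ is then a function $g$ definable in $(M,S)$. The function $g'(\bar y)=g^N(\bar y,c)$ is again definable in $(M,S)$ and bounded by $m$, and $\mathsf Ux\,(g(\bar y,x)=g'(\bar y))$ holds for all $\bar y\in M$. After $n$ such steps we reach a constant $i\le m$ with $t(\bar u)=i$. So $M$ is an initial segment.
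\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a partial inductive satisfaction class $S$ on $M$, a small $e$, and $H,w$ as in Lemma \ref{pruning}. In every elementary end-extension of $M$, the function $h=H\circ w$ is an $e$-pruning and $[0,e)$ is countable.

\paragraph*{Step 1: an $\omega_1$-like model.}
We build countable structures $\fM_\alpha=(M_\alpha,S,f_\xi)_{\xi<\alpha}$, for $\alpha<\omega_1$, in which the $f_\xi$ form a Mills family. Start with $\fM_0=(M,S)$ and take unions at limits. By Lemma \ref{generic}, $\fM_\alpha$ is inductive, so it has a countable proper conservative elementary end-extension. Expand that extension by $f_\alpha$, using the same lemma, to obtain $\fM_{\alpha+1}$. The union $\fN$ is $\omega_1$-like and carries a Mills family of length $\omega_1$.

Pick $b_\alpha\in M_{\alpha+1}\setminus M_\alpha$. If $Z$ is coded in $N$, then $Z\cap[0,b_\delta)$ is coded in $M_{\delta+1}$, so $Z\cap M_\delta$ is definable in $\fM_\delta$. In particular, $(N,S)$ is conservative over $(M,S)$.

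Moreover, a coded set $Z$ whose size lies in $M_1$ contains only finitely many $b_\alpha$. Otherwise, let $\delta$ be the supremum of an increasing $\omega$-sequence of such indices. Then $Z\cap M_\delta$ is an unbounded definable set in the inductive structure $\fM_\delta$. So it has coded subsets of every size in $M_\delta\supseteq M_1$, a contradiction.

\paragraph*{Step 2: larger dead ends.}
Apply Lemma \ref{inflation} with $c=b_0$ and a dense order $J$ without endpoints. We check that the $b_\alpha$ are thin in $N(J)$. Let $t(\bar u)$ code a set of size at most $2^{e+1}$. We may assume that all values of $t$ do so. Then $t(\bar u)$ is contained in $\bigcup_{\bar x<c}t(\bar x)$. This union is coded in $N$ and has size at most $2^{e+1}c^n\in M_1$, so Step 1 applies.

The Coding Lemma gives $(N(J),T_J)\models\CT^-+\INT$. It is a dead end by Proposition \ref{obstruction}, and its cardinality is $\aleph_1+|J|$.

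\paragraph*{Step 3: collection.}
The model $N(\mathbb Q)$ is $\omega_1$-like. Indeed, each of its elements below $d\in N$ is $t(\bar u)$ for a coded function $t:[0,c)^n\to[0,d]$ in $N$, and there are only countably many such functions and tuples $\bar u$. Hence $(N(\mathbb Q),T_{\mathbb Q})\models\Coll$.

For general $J$, we claim that membership of $\phi$ in $T_J$ is determined by its type over $\fN$, in a way independent of $J$. The type determines $w(\sh\phi)\in M$, and hence $h(\sh\phi)\in M$. Each $V_F$ is defined by a fixed formula with parameters in $N$, namely the one defining it in $\fN$. So the claim follows from \eqref{limit}.

A finite partial order isomorphism from $J$ to $\mathbb Q$ induces a type-preserving isomorphism between the corresponding Skolem hulls over $N$. By the claim, it preserves the truth predicates. Since both orders are dense without endpoints, these maps form a back-and-forth system. Thus
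\[
(N(J),T_J)\equiv(N(\mathbb Q),T_{\mathbb Q}),
\]
and $\Coll$ holds for $T_J$. Taking $|J|=\kappa$, or $J=\mathbb Q$ when $\kappa=\aleph_1$, proves part 1.

\paragraph*{Step 4: countable cofinality.}
Start instead with the countable model $(M_1,S)$. Applying Lemma \ref{generic} repeatedly, without changing the universe, gives a Mills family of length $\omega_1$ on it. Inflate the resulting structure along a dense order $J$ of cardinality $\kappa$ without endpoints. The model obtained has cardinality $\kappa$, and the countable set $M_1$ is cofinal in it.

The set of all $u_j$ is thin. For suppose that $t(\bar u)$ has size at most $2^{e+1}$ and contains some $u_j$ not listed in $\bar u$. Then $u_j$ is its $i$-th element for some $i\in M$. By density, some $j'\ne j$ has the same position relative to the indices of $\bar u$. Indiscernibility makes $u_{j'}$ the $i$-th element as well, which is absurd. Choose the $b_\alpha$ among the $u_j$. The Coding Lemma and Proposition \ref{obstruction} now prove part 2.
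\end{proof}

\section{$\kappa$-like models}

For Theorem \ref{compact} we use two facts of set theory. The first is the gap-one theorem of Vaught, Chang and Jensen \cite[Chapter VIII]{devlin}. In $L$, for every infinite cardinal $\mu$, a structure of cardinality $\aleph_1$ in a countable language, with a distinguished countably infinite predicate, is elementarily equivalent to a structure of cardinality $\mu^+$ in which that predicate has cardinality $\mu$.

The second is due to Jensen for $V=L$, and to Todorčević in general (\cite[(1.10)]{tod87}, \cite[Section 7.1]{tod07}). If a regular $\kappa>\omega_1$ is not weakly compact in $L$, then there is a $\square(\kappa)$-sequence $(C_\beta)_{\beta<\kappa}$ which is moreover constructible. Here $C_{\beta+1}=\{\beta\}$, the set $C_\beta$ is club in $\beta$ for limit $\beta$, and $C_\beta\cap\alpha=C_\alpha$ at every limit point $\alpha$ of $C_\beta$. There is no \emph{thread}, that is, no club $C\subseteq\kappa$ with $C\cap\alpha=C_\alpha$ at all its limit points.

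Todorčević's function counting the steps of a walk is defined by
\[
\rho(\xi,\xi)=0,\qquad\rho(\xi,\beta)=1+\rho(\xi,\min(C_\beta\setminus\xi))\quad(\xi<\beta).
\]
Thus $\xi\in C_\beta$ iff $\rho(\xi,\beta)=1$. We recall one of its standard properties.

\begin{lemma}\label{walk}
If $\alpha\le\beta$ and $\alpha$ is a limit ordinal, there is $k\in\omega$ such that $\rho(\xi,\beta)=\rho(\xi,\alpha)+k$ for all sufficiently large $\xi<\alpha$.
\end{lemma}
\begin{proof}
Use induction on $\beta$. If $\beta=\alpha$ or $\alpha$ is a limit point of $C_\beta$, take $k=0$. Otherwise, for all large $\xi<\alpha$ the first step leads to the same ordinal $\min(C_\beta\setminus\alpha)<\beta$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Part 1 is the usual compactness argument. Take the elementary diagram of $(N,T)$, together with $c>a$ and $\forall x\,(x<a\rightarrow\bigvee_{b<a}x=b)$ for all $a\in N$. This theory in $L_{\kappa\omega}$ has cardinality $\kappa$, and each smaller subset is satisfied in $(N,T)$. By weak compactness it has a model.

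In part 2, collection is automatic. By Theorem \ref{main}, we may assume that $\kappa>\omega_1$.

\paragraph*{Case I: $\kappa=(\mu^+)^L$.}
Work in $L$ and take the $\omega_1$-like dead end constructed above. Name $e$ and add a predicate $P$ for the unbounded set of formulae representing the $f_\alpha$. Add also a binary function $g$ such that $g(x,\cdot)$ maps $[0,e)$ onto $[0,x]$ for every $x$.

Apply the gap-one theorem with the distinguished predicate $[0,e)$. The function $g$ makes the new model $\kappa$-like, so $P$ has cardinality $\kappa$. By elementary equivalence, the members of $P$ represent pairwise eventually different functions into $[0,e)$. All this remains true in $V$, where Proposition \ref{obstruction} applies.

\paragraph*{Case II: $\kappa$ is inaccessible in $L$.}
Take a constructible $\square(\kappa)$-sequence. We carry out the construction in $L$. Let $M\models\PA$ be $\kappa$-like, obtained by iterating the MacDowell--Specker--Gaifman Theorem, and let $(d_\xi)_{\xi<\kappa}$ be increasing and cofinal in $M$. Let $\beta(y)$ be the least $\beta$ with $y\le d_\beta$. Define $f:M\to\omega$ by
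\[
f\pr{d_\xi,y}=\rho(\xi,\beta(y))\qquad(\xi\le\beta(y)),
\]
with value $0$ elsewhere. Let $(M^*,f^*)$ be an ultrapower by a nonprincipal ultrafilter on $\omega$. It is $\aleph_1$-saturated, and it is $\kappa$-like because $\kappa$ is inaccessible. Let $e$ be represented by $n\mapsto n$.

For standard $n$, form an oracle on $M$ as in the Coding Lemma, using the single function $f$, with $n$ in place of $e$ and $n+1$ in place of $n_\alpha$. External recursion gives an $n$-evaluation over it which satisfies \eqref{parity}. By Łoś's Theorem, the ultraproduct of these is an $e$-evaluation $V$ such that
\[
V(\tau,\neg^{e+1}(\num x=\num y))\quad\text{iff}\quad f^*(x)=y
\]
for all $\tau$ of height at most $e$. Lemmas \ref{pruning} and \ref{truth} give $(M^*,T)\models\CT^-$ in which $\lambda=\neg^{e+1}(x=y)$ represents $f^*$.

Return to $V$ and suppose that $(N,T')\models\CT^-$ is a proper end-extension of $(M^*,T)$. Under $T'$, the formula $\lambda$ represents a function $f'$, and $(M^*,f^*)\prec(N,f')$. To see this, substitute $\lambda$ for the graph of the function in any first-order statement with parameters from $M^*$. The result is a sentence in $M^*$, on which $T$ and $T'$ agree, and the compositional axioms evaluate it correctly in both models.

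Fix $c\in N\setminus M^*$ and put $r(\xi)=f'\pr{d_\xi,c}$. Since $f$ is bounded in $M$, all $r(\xi)$ lie in one proper initial segment of $M^*$.

Let $\alpha<\kappa$ have cofinality $\omega_1$. In $L$ there are fewer than $\kappa$ functions from $[0,d_\alpha]^M$ to $\omega$. So there is $m\in M$ such that for every $y>d_\alpha$, some $y'\in(d_\alpha,m)$ satisfies $f\pr{x,y}=f\pr{x,y'}$ for all $x\le d_\alpha$. By elementarity, $c$ has such a $y'$, and $y'\in M^*$. Represent it by a sequence $(y_n)$ with all $y_n>d_\alpha$. For $\xi<\alpha$, the element $r(\xi)$ is then represented by $n\mapsto\rho(\xi,\beta(y_n))$. Lemma \ref{walk} and the uncountable cofinality of $\alpha$ give $\gamma_\alpha<\alpha$ and $k_\alpha\in M^*$ such that
\[
r(\xi)=\rho(\xi,\alpha)+k_\alpha\qquad(\gamma_\alpha\le\xi<\alpha).
\]
There are fewer than $\kappa$ possible values of $k_\alpha$. By Fodor's Lemma, there is a stationary set $Z$ on which both $\gamma_\alpha=\gamma$ and $k_\alpha$ are constant. For $\alpha<\alpha'$ in $Z$, the functions $\rho(\cdot,\alpha)$ and $\rho(\cdot,\alpha')$ agree on $[\gamma,\alpha)$. Hence so do $C_\alpha$ and $C_{\alpha'}$. Thus $\alpha$ is a limit point of $C_{\alpha'}$, and $C_{\alpha'}\cap\alpha=C_\alpha$. But then $\bigcup_{\alpha\in Z}C_\alpha$ is a thread, a contradiction.
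\end{proof}

\section{Questions}

Theorem \ref{main} settles the end-extension problem in every uncountable cardinality. When we also prescribe the order structure, two cases remain in which we obtain only one of the two principles.

\begin{enumerate}
\item The dead ends of countable cofinality satisfy internal induction, but the argument for full collection does not apply to them.

\emph{Is there a dead end of countable cofinality satisfying $\CT^-+\INT+\Coll$?}

\item At inaccessible cardinals, our $\kappa$-like dead ends represent a function which need not be inductive.

\emph{Assume $V=L$ and let $\kappa$ be inaccessible but not weakly compact. Is there a $\kappa$-like dead end satisfying $\INT$?}
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{devlin} K. Devlin, \emph{Constructibility}, Springer, 1984.
\bibitem{enayat24} A. Enayat, Models of set theory: extensions and dead-ends, arXiv:2406.14790.
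\bibitem{enayat26} A. Enayat, Tarskian truth theories over set theory, arXiv:2604.03825.
\bibitem{gaifman} H. Gaifman, Models and types of Peano's arithmetic, \emph{Annals of Mathematical Logic} 9 (1976).
\bibitem{kaye} R. Kaye, \emph{Models of Peano Arithmetic}, Oxford University Press, 1991.
\bibitem{kp} L. Kirby and J. Paris, Initial segments of models of Peano's axioms, in Lecture Notes in Mathematics 619, Springer, 1977.
\bibitem{ks} R. Kossak and J. Schmerl, \emph{The Structure of Models of Peano Arithmetic}, Oxford University Press, 2006.
\bibitem{kw} R. Kossak and B. Wcisło, Disjunctions with stopping conditions, arXiv:1810.07437.
\bibitem{kkl} H. Kotlarski, S. Krajewski and A. Lachlan, Construction of satisfaction classes for nonstandard models, \emph{Canadian Mathematical Bulletin} 24 (1981).
\bibitem{weak} M. Łełyk and B. Wcisło, Models of weak theories of truth, \emph{Archive for Mathematical Logic} 56 (2017).
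\bibitem{local} M. Łełyk and B. Wcisło, Local collection scheme and end-extensions of models of compositional truth, arXiv:2006.11124.
\bibitem{mills} G. Mills, A model of Peano arithmetic with no elementary end extension, \emph{Journal of Symbolic Logic} 43 (1978).
\bibitem{smith} S. Smith, Nonstandard definability, \emph{Annals of Pure and Applied Logic} 42 (1989).
\bibitem{tod87} S. Todorčević, Partitioning pairs of countable ordinals, \emph{Acta Mathematica} 159 (1987).
\bibitem{tod07} S. Todorčević, \emph{Walks on Ordinals and Their Characteristics}, Birkhäuser, 2007.
\bibitem{wcislo} B. Wcisło, Truth and collection, arXiv preprint, March 2024.
\end{thebibliography}

\end{document}
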